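\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\lca}{\mathrm{LCA}}
\newcommand{\cost}{\mathrm{cost}}

\title{Admissible Objectives for Hierarchical Clustering: One Clique at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cohen-Addad, Kanade, Mallmann-Trenn and Mathieu call a cost function for
hierarchical clustering \emph{admissible} if, on inputs generated from an
ultrametric, its minimizers are exactly the ground-truth trees. They
characterize the admissible functions by three conditions: invariance on
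cliques, symmetry and monotonicity. We give a short proof of this theorem in
full, including ties and the dissimilarity setting. A ground-truth input is a
nonnegative sum of cliques, and a tree is optimal for a clique exactly when
the clique is one of its clusters. Since the cost is linear in the weights,
the theorem follows.

We also shorten the proof of their main algorithmic result, that recursive
$\phi$-sparsest cut is a $\frac{27}{4}\phi$-approximation for Dasgupta's
cost, to a single telescoping inequality.
\end{abstract}

\section{Introduction}

A hierarchical clustering of a weighted graph is a binary tree whose leaves
are the vertices. \citet{Das} proposed to score such a tree by charging, at
each node, the weight of the edges separated there times the number of leaves
below the node. \citet{CKMM} asked which other multipliers, depending on the
sizes of the two children, give a sensible objective. Their test is that when
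the input is generated by a hierarchy, the optimal trees should be precisely
those that generate it. Their main theorem determines the multipliers that
pass this test.

\subsubsection*{Why Cliques Suffice}

The substantial direction of that theorem is sufficiency. The original proof
is an induction on the number of vertices. It intersects the root cut of a
competing tree with that of a generating tree, rearranges both trees around
the four resulting sets, and expands the difference in cost. Empty
intersections and the case of equality need further attention.

We decompose the input and leave the competing tree as it is. The input is a
nonnegative combination of unit cliques, one on each cluster of a generating
tree, and each clique can be examined separately. Deleting the leaves outside
a clique can only lower the cost of that clique, and afterwards all trees have
the same cost. Nothing is lost in the deletion exactly when the clique was
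already a cluster.

\subsection{Summary of Our Contributions}

The theorems below are due to \citet{CKMM}; our contribution is their proofs,
which use no outside results.
\begin{itemize}
\item Admissible objectives. We prove the characterization
(Theorem~\ref{thm:main}, their Theorem~3.4) from one linear decomposition and
one term-by-term inequality. There is no induction on optimal trees, no
exchange argument and no case analysis. The dissimilarity version follows as a
corollary.
\item Recursive sparsest cut. We prove the $\frac{27}{4}\phi$ guarantee
(Theorem~\ref{thm:rsc}, their Theorem~4.1) with a potential function. Here the
ingredients are theirs, but the charging scheme and its inductive analysis are
no longer needed.
\end{itemize}

\subsection{Related Work}

\paragraph{On ground-truth inputs.}
The closest work is the proof of \citet{CKMM} described above; we refer
throughout to its 2017 arXiv version. Our proof of necessity is theirs, with a
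slightly simpler test graph. Invariance on cliques was first observed by
\citet{Das} for his own objective. For that objective, \citet{WW} show that
generating trees are optimal by writing the cost as a sum over triples of
vertices. This is also a termwise argument, but it relies on the particular
multiplier $a+b$. \citet{Roch} proves that generating trees are optimal for a
different family of objectives. He too restricts the competing tree to subsets
of its leaves, within an induction followed by a case analysis. \citet{AT}
apply the characterization to polynomial multipliers, and prove by induction
an analogue for objectives based on the heaviest edge of each cut.

Writing an ultrametric as a nonnegative sum over nested sets
(Lemma~\ref{lem:sum}) is classical; see, for instance, \citet{NV} for
ultrametric matrices. We have not seen it used to prove the characterization.

\paragraph{On recursive sparsest cut.}
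\citet{Das} obtained the ratio $O(\phi\log n)$ using a balanced cut of the
optimal tree. \citet{CC} and \citet{CKMM} independently removed the logarithm,
with ratios $8\phi$ and $\frac{27}{4}\phi$ respectively. The truncation in our
potential comes from the bound in Lemma~4.2 of \citet{CKMM}. Telescoping
cluster sizes also appear in \citet{CC}.

\section{Preliminaries}

\subsection{Notation}

A graph on a finite set $V$ is given by weights $w(x,y)\ge 0$ on the unordered
pairs of distinct vertices; a missing edge has weight $0$. For disjoint
$A,B\subseteq V$, let $w(A,B)=\sum_{x\in A,\,y\in B}w(x,y)$. For
$S\subseteq V$, the \emph{clique} $K_S$ gives weight $1$ to the pairs inside
$S$ and weight $0$ to all other pairs.

A \emph{cluster tree} $T$ is a rooted binary tree with leaf set $V$. We
identify each node with the set of leaves below it and call that set a
\emph{cluster} of $T$. The \emph{split} at an internal node is the ordered
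pair $(A,B)$ of its children. We write $\lca_T(x,y)$ for the smallest cluster
containing $x$ and $y$, and $(T_1,T_2)$ for the tree whose root has left
subtree $T_1$ and right subtree $T_2$.

\subsection{Ultrametrics and Generating Trees}

An \emph{ultrametric} is a metric $d$ satisfying
$d(x,y)\le\max\{d(x,z),d(z,y)\}$. A similarity graph $w$ is a
\emph{ground-truth input} if $w(x,y)=f(d(x,y))$ for some ultrametric $d$ and
some non-increasing $f:\mathbb{R}_+\to\mathbb{R}_+$. (\citet{CKMM} normalize
$d$ to be ``minimal''. This does not change the class of graphs, and $d$ plays
no role in the next definition.)

\begin{definition}[Generating Tree]
A cluster tree $T$ is \emph{generating} for $w$ if its internal nodes have
labels $W(N)\ge0$, non-decreasing along every path away from the root, such
that $w(x,y)=W(\lca_T(x,y))$ for all $x\ne y$.
\end{definition}

The following is standard, and we prove it only for completeness.

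\begin{fact}\label{fact:exists}
Every ground-truth input has a generating tree.
\end{fact}
\begin{proof}
Assume $|V|\ge2$. Let $m$ be the least weight and let $x$ be an endpoint of a
pair of weight $m$. Put $B=\{v\ne x: w(x,v)=m\}$ and $A=V\setminus B$. For
$u\in A\setminus\{x\}$ and $v\in B$ we have
$m=w(x,v)\ge\min\{w(x,u),w(u,v)\}$ and $w(x,u)>m$, so $w(u,v)=m$. Thus all
pairs between $A$ and $B$ have weight $m$. Give the root the split $(A,B)$ and
the label $m$, and recurse on both sides.
\end{proof}

\begin{lemma}\label{lem:sum}
A cluster tree $T$ is generating for $w$ if and only if
$w=\sum_S\lambda_SK_S$, where $S$ ranges over the internal nodes of $T$ and
all $\lambda_S\ge0$.
\end{lemma}
\begin{proof}
Given $W$, put $\lambda_V=W(V)$ and $\lambda_S=W(S)-W(\text{parent of }S)$ for
$S\neq V$. Given $\lambda$, put $W(N)=\sum_{S\supseteq N}\lambda_S$. These
maps are inverse to each other, and $\lambda\ge0$ says exactly that $W$ is
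nonnegative and non-decreasing. The clusters containing $x$ and $y$ are those
containing $\lca_T(x,y)$, so $\sum_S\lambda_SK_S(x,y)=W(\lca_T(x,y))$.
\end{proof}

\section{Quantifying Output Value: A Proof by Linearity}

\subsection{Admissible Cost Functions}

Fix a real function $g$ of two positive integers. The cost of $T$ on $w$ is
\[
\Gamma(T;w)=\sum_{\text{splits }(A,B)\text{ of }T} w(A,B)\,g(|A|,|B|),
\]
which is linear in $w$. Dasgupta's objective is the case $g(a,b)=a+b$.

\begin{definition}[Admissible Cost Function]
The cost function $\Gamma$ is \emph{admissible} if, for every ground-truth
input $w$, the trees minimizing $\Gamma(\,\cdot\,;w)$ are exactly the
generating trees of $w$.
\end{definition}

\subsection{Characterizing Admissible Cost Functions}

\begin{theorem}\label{thm:main}
The cost function $\Gamma$ is admissible if and only if the following hold.
\begin{enumerate}
\item For every $n$, all cluster trees of the unit-weight clique on $n$
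vertices have the same cost, denoted by $\kappa(n)$.
\item $g(a,b)=g(b,a)$ for all $a,b\ge1$.
\item $g(a+1,b)>g(a,b)$ for all $a,b\ge1$.
\end{enumerate}
\end{theorem}

\begin{proof}
\underline{Only If Part}: Every tree on $V$ is generating for $K_V$, which
gives Condition~1. Now let $T_A,T_B$ be trees on disjoint sets $A,B$ of sizes
$a,b$. On the clique $K_{A\cup B}$, the costs of $(T_A,T_B)$ and $(T_B,T_A)$
differ by $ab\,(g(a,b)-g(b,a))$, which gives Condition~2.

For Condition~3, add an isolated vertex $z$ to this clique. The result is a
ground-truth input: take distance $1$ inside $A\cup B$ and distance $2$ to
$z$. The tree $T=((T_A,T_B),z)$ is generating by Lemma~\ref{lem:sum}. The tree
$T'=((T_A,z),T_B)$ is not, since its root separates both a pair of weight $0$
and a pair of weight $1$. Hence
\[
0<\Gamma(T';K_{A\cup B})-\Gamma(T;K_{A\cup B})=ab\,\bigl(g(a+1,b)-g(a,b)\bigr).
\]

\noindent\underline{If Part}: We first treat a single clique.

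\begin{lemma}\label{lem:clique}
Assume Conditions 1--3. For every cluster tree $T$ on $V$ and every
$S\subseteq V$ with $|S|\ge2$, we have $\Gamma(T;K_S)\ge\kappa(|S|)$, with
equality if and only if $S$ is a cluster of $T$.
\end{lemma}

We prove the lemma below, after deducing the theorem from it. Let $w$ be a
ground-truth input and let $T^*$ be any of its generating trees; there is one
by Fact~\ref{fact:exists}. By Lemma~\ref{lem:sum}, after dropping zero terms,
$w=\sum_{S\in\mathcal F}\lambda_SK_S$, where $\mathcal F$ is a family of
internal nodes of $T^*$ and all $\lambda_S>0$. For every tree $T$,
Lemma~\ref{lem:clique} gives
\[
\Gamma(T;w)=\sum_{S\in\mathcal F}\lambda_S\,\Gamma(T;K_S)
\;\ge\;\sum_{S\in\mathcal F}\lambda_S\,\kappa(|S|)=\Gamma(T^*;w).
\]
So every generating tree is optimal. Conversely, if $T$ is optimal, then
equality holds in every term, so every $S\in\mathcal F$ is a cluster of $T$.
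By Lemma~\ref{lem:sum}, $T$ is generating.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:clique}]
Say that a split $(A,B)$ of $T$ \emph{cuts} $S$ if both $A$ and $B$ meet $S$.
Only these splits contribute to $\Gamma(T;K_S)$. Their traces
$(A\cap S,B\cap S)$ are exactly the splits of a cluster tree on $S$, namely
the tree obtained by pruning $T$ to the leaves in $S$ and suppressing nodes
with one child. By Condition~1, that tree has cost $\kappa(|S|)$ on the
clique. Therefore
\[
\Gamma(T;K_S)-\kappa(|S|)=\sum_{(A,B)\text{ cuts }S}
|A\cap S|\,|B\cap S|\,\Bigl(g(|A|,|B|)-g(|A\cap S|,|B\cap S|)\Bigr).
\]
By Conditions 2 and 3, $g$ is strictly increasing in both arguments. So each
term is nonnegative, and it vanishes exactly when $A\cup B\subseteq S$.

If $S$ is a cluster, then every split that cuts $S$ lies inside $S$, and all
terms vanish. If not, the smallest cluster containing $S$ is strictly larger
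than $S$. Its split cuts $S$ and gives a positive term.
\end{proof}

\begin{remark}
The theorem is unchanged if weights must be strictly positive. In the test for
Condition~3, add $K_V$ to the input. This preserves the generating trees and,
by Condition~1, raises all costs equally.
\end{remark}

\subsection{Objective Functions for Dissimilarity Graphs}

For dissimilarities, $f$ is non-decreasing, the labels $W$ are non-increasing
away from the root, and admissibility requires the generating trees to be
exactly the \emph{maximizers} of $\Gamma$.

\begin{corollary}
Conditions 1--3 also characterize admissibility for dissimilarity graphs.
\end{corollary}
\begin{proof}
Either kind of admissibility implies Condition~1, since every tree generates
$K_V$. So we may assume that condition. For $M\ge\max w$, the map
$w\mapsto MK_V-w$ turns a ground-truth input of either kind into one of the
other kind, with the same generating trees. Since
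$\Gamma(T;MK_V-w)=M\kappa(|V|)-\Gamma(T;w)$, it also exchanges minimizers and
maximizers. Hence the two kinds of admissibility are equivalent.
\end{proof}

\section{Similarity-Based Inputs: Recursive Sparsest Cut}

In this section $w$ is arbitrary, and $\cost(T)$ denotes $\Gamma(T;w)$ for
$g(a,b)=a+b$. The \emph{sparsity} of a partition of $S$ into nonempty sets
$A,B$ is $w(A,B)/(|A||B|)$. Starting from $V$, the recursive
$\phi$-sparsest-cut algorithm splits every cluster $S$ with $|S|\ge 2$ by a
partition whose sparsity is at most $\phi$ times the minimum for $S$.

\begin{theorem}\label{thm:rsc}
The output $T$ of this algorithm satisfies
$\cost(T)\le\frac{27}{4}\phi\,\cost(T^*)$ for every cluster tree $T^*$.
\end{theorem}

\begin{proof}
For a pair $e=\{x,y\}$, let $\ell(e)=|\lca_{T^*}(x,y)|$, so that
$\cost(T^*)=\sum_ew(e)\ell(e)$. Define
\[
\Phi(S)=\sum_{e\subseteq S}w(e)\,\min\{\ell(e),\tfrac23|S|\}.
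\]
We show that every split $(A,B)$ of a cluster $S$ of $T$ satisfies
\begin{equation}\label{eq:drop}
|S|\,w(A,B)\le\tfrac{27}{4}\phi\,\bigl(\Phi(S)-\Phi(A)-\Phi(B)\bigr).
\end{equation}
Summing over all splits proves the theorem, because $\Phi$ vanishes on
singletons and $\Phi(V)\le\cost(T^*)$.

Let $s=|S|$, and let $a\le b$ be the sizes of the two parts. Take a minimal
cluster $N$ of $T^*$ with $|N\cap S|>\frac23s$; it is not a leaf, as $s\ge2$.
Let $C$ be a child of $N$ with the larger intersection with $S$, and put
$X=S\cap C$ and $Y=S\setminus C$. Then $\frac13s<|X|\le\frac23s$, so
$|X||Y|\ge\frac29s^2$.

A pair $e$ between $X$ and $Y$ has exactly one endpoint in $C$, so
$\ell(e)\ge|N|>\frac23s$. It therefore contributes $\frac23s\,w(e)$ to
$\Phi(S)$ and at most $\frac23b\,w(e)$ to $\Phi(A)+\Phi(B)$. Every other pair
contributes at least as much to $\Phi(S)$ as to $\Phi(A)+\Phi(B)$. Comparing
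the sparsities of $(A,B)$ and $(X,Y)$, and then using $s\ge b$, we get
\[
\Phi(S)-\Phi(A)-\Phi(B)\;\ge\;\frac{2a}{3}\,w(X,Y)
\;\ge\;\frac{2a}{3}\cdot\frac{2s^2}{9}\cdot\frac{w(A,B)}{\phi\,ab}
\;\ge\;\frac{4}{27\phi}\,s\,w(A,B),
\]
which is \eqref{eq:drop}.
\end{proof}

\begin{thebibliography}{9}

\bibitem[Ando and Tsukuba(2026)]{AT}
K.~Ando and R.~Tsukuba.
Characterizing admissible objective functions for hierarchical clustering.
arXiv:2604.23628, 2026.

\bibitem[Charikar and Chatziafratis(2017)]{CC}
M.~Charikar and V.~Chatziafratis.
Approximate hierarchical clustering via sparsest cut and spreading metrics.
In \emph{SODA}, 2017. arXiv:1609.09548.

\bibitem[Cohen-Addad et~al.(2017)]{CKMM}
V.~Cohen-Addad, V.~Kanade, F.~Mallmann-Trenn, and C.~Mathieu.
Hierarchical clustering: Objective functions and algorithms.
arXiv:1704.02147, 2017. Journal version: \emph{J.~ACM} 66(4), Article 26, 2019.

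\bibitem[Dasgupta(2016)]{Das}
S.~Dasgupta.
A cost function for similarity-based hierarchical clustering.
In \emph{STOC}, 2016. arXiv:1510.05043.

\bibitem[Nabben and Varga(1994)]{NV}
R.~Nabben and R.~S. Varga.
A linear algebra proof that the inverse of a strictly ultrametric matrix is a
strictly diagonally dominant Stieltjes matrix.
\emph{SIAM J. Matrix Anal. Appl.} 15(1), 1994.

\bibitem[Roch(2022)]{Roch}
S.~Roch.
Expanding the class of global objective functions for dissimilarity-based
hierarchical clustering.
arXiv:2207.14375, 2022.

\bibitem[Wang and Wang(2018)]{WW}
D.~Wang and Y.~Wang.
An improved cost function for hierarchical cluster trees.
arXiv:1812.02715, 2018.

\end{thebibliography}

\end{document}
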